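# Semicharacters and the integral mixed Hodge structure on fundamental groups, with Torelli theorems for Collino surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Collino surface, Arimatsu computed the extension class of the mixed Hodge structure on $(J/J^3)^*$ on a sublattice of index two. We determine the whole mixed Hodge structure on the fundamental group, over $\mathbb Z$ and modulo every power of the augmentation ideal $J$. We do the same for analogous open subsets of $C^{(n)}$, for every curve $C$ of genus at least $2$ and every $n\ge2$, and we classify the resulting structures. For Collino surfaces, the pointed Torelli theorem holds in genus $2$, fails with degree $12$ in genus $3$, and holds generically in genus at least $4$. These results come from a general formula in terms of Appell–Humbert semicharacters. It computes the part of weight at most $2$ for every Zariski open subset of a smooth projective variety on which $\Lambda^2H^0(\Omega^1)\to H^0(\Omega^2)$ is injective.

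## 1. Introduction

Let $X$ be a smooth connected complex projective variety, $U\subset X$ a Zariski open set, $o\in U$, and $\Gamma=\pi_1(U,o)$. Let $a:X\to A=V/\Lambda$ be the Albanese map with $a(o)=0$. Write $\gamma\mapsto\bar\gamma$ for the surjection $\Gamma\to\Lambda$. Put $g=\dim A$ and $H=H^1(X,\mathbb Z)=\operatorname{Hom}(\Lambda,\mathbb Z)$. We view elements of $H\otimes H$ as bilinear forms on $\Lambda$, and $\operatorname{Sym}^2H$ denotes the symmetric ones.

Let $J\subset\mathbb Z\Gamma$ be the augmentation ideal, and set
$$R_s=\operatorname{Hom}(\mathbb Z\Gamma/J^{s+1},\mathbb Z),\qquad R=\bigcup_sR_s .$$
Then $R$ is a Hopf algebra of functions on $\Gamma$. Hain [10, 11] put a mixed Hodge structure (MHS) on each $R_s$. The functions of weight at most $2$ that vanish at $1$ form an extension
$$0\to H\to\mathbb E\to G\to0$$
with $G$ pure of weight $2$. Its class is a homomorphism $m:G\to H_{\mathbb R}/H=\operatorname{Pic}^0(X)$; see §2. If $H^1(U,\mathbb Z)=H$, then $\mathbb E=(J/J^3)^*$.

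### Previous results

For a curve $C$ of genus $g\ge2$, fix a symplectic basis $x_1,\dots,x_{2g}$ of $H^1(C,\mathbb Z)$ and put
$$u=\sum_{i=1}^g x_i\otimes x_{g+i},\qquad v_0=u-u^t .$$

Suppose $C$ is hyperelliptic, with involution $\iota$ and hyperelliptic class $h$. For $b\in C$, the *Collino surface* is $V_b=C^{(2)}\setminus(|h|\cup(b+C))$. Collino [6] proved that its fundamental group is the integral Heisenberg group.

The best previous result on its MHS that I know is due to Arimatsu [1]. For $o=p+q$, it shows that $\operatorname{Sym}^2H\oplus\mathbb Zv_0$ has index $2$ in $G$, and that
$$m(x\otimes x)=\tfrac12x,\qquad m(v_0)=\iota p+\iota q-p-q+(2g-2)b-K_C .\tag{1}$$
This leaves $2^{2g}$ possibilities for $m$, and it does not treat $R_s$ for $s\ge3$.

For a punctured curve $C\setminus\{b\}$ with base point $p$, Kaenders [12] obtained the analogous class $2gb-2p-K_C$. He deduced a pointed Torelli theorem, following Hain [10] and Pulte [15]. Darmon–Rotger–Sols [7] and Eskandari [9] express further extension classes of curves through algebraic cycles.

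### The complete structure for Collino varieties

Let $C$ be any smooth projective curve of genus $g\ge2$, let $b\in C$, and let $n\ge2$. Let $\mathfrak d\subset|E_0|$ be a linear system of degree $d$ and dimension $n-1$. Put
$$X_b=b+C^{(n-1)},\qquad \Sigma=\{D\in C^{(n)}: D\le D'\text{ for some }D'\in\mathfrak d\}.$$
If $\Sigma$ is irreducible, we call $U=C^{(n)}\setminus(\Sigma\cup X_b)$ a *Collino variety*. Irreducibility holds when $\mathfrak d$ is base-point-free with full symmetric monodromy, so Collino varieties exist for every $C$ and $n$. To a base point $o\in U$ attach the class
$$M=E_0+(g+n-1-d)\,b-o\ \in\operatorname{Pic}^{g-1}(C).$$
Collino surfaces are the case $n=d=2$, where $M=h+(g-1)b-p-q$.

Let $\kappa$ be Riemann's theta characteristic for the chosen symplectic basis (see §5). Let $\omega_1,\dots,\omega_g$ be a basis of $H^{1,0}$, viewed as functions on $\Gamma$.

**Theorem A.** *Let $(U,o)$ be a pointed Collino variety.*

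1. *We have $H^1(U,\mathbb Z)=H$ and $G=\operatorname{Sym}^2H\oplus\mathbb Zu$ as a lattice. The extension class is*
$$m(x\otimes x)=\tfrac12x\quad(x\in H),\qquad m(u)=M-\kappa .$$
2. *Choose a lift $\ell\in H_{\mathbb R}$ of $M-\kappa$. There is a function $z:\Gamma\to\mathbb Z$ with $z(\gamma\delta)=z(\gamma)+z(\delta)+u(\bar\gamma,\bar\delta)$ such that, for every $s$, the functions*
$$\binom z\beta\prod_{i=1}^{2g}\binom{x_i}{\alpha_i},\qquad |\alpha|+2\beta\le s,$$
*form a $\mathbb Z$-basis of $R_s=W_sR$. Put $t=z-\frac12\sum_{i=1}^g x_ix_{g+i}+\ell$. Then $F^kR_{\mathbb C}$ is spanned by the monomials $\omega^I\bar\omega^{I'}t^j$ with $|I|+j\ge k$.*

Since $v_0=2u-(u+u^t)$ and $m(u+u^t)=0$, part 1 gives $m(v_0)=2M-K_C$. For Collino surfaces this is (1).

### Classification and Torelli theorems

Call two pointed varieties *Hodge equivalent* if their augmented rings $(\mathbb Z\Gamma/J^3)/\text{torsion}$ are isomorphic compatibly with the MHS. Call a pointed Collino surface *determined* if every pointed Collino surface Hodge equivalent to it is isomorphic to it as a pointed variety.

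**Theorem B.** *Two pointed Collino varieties, with invariants $(C,M)$ and $(C_1,M_1)$, are Hodge equivalent if and only if there is an isomorphism $f:C\to C_1$ with $f^*M_1\in\{M,\,K_C-M\}$. In that case their entire Hopf algebras $R$ are isomorphic compatibly with the MHS.*

*For Collino surfaces the following hold.*

1. *If $g=2$, every $(V_b,o)$ is determined.*
2. *If $g=3$, then for every $C$ and general $(b,o)$, exactly $12$ isomorphism classes of pointed Collino surfaces are Hodge equivalent to $(V_b,o)$.*
3. *If $g\ge4$, then for every $C$ and every non-Weierstrass point $b$, the surface $(V_b,o)$ is determined for all $o$ outside a closed subset of dimension at most $1$.*
4. *If $g\ge7$ and $C$ is a general hyperelliptic curve, then $(V_b,o)$ is determined for every non-Weierstrass $b$ and every $o$. This is false for $3\le g\le6$.*
5. *If $g\ge3$ and $b$ is a Weierstrass point, then $(V_b,o)$ fails to be determined for some $o$.*

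### General varieties

Return to arbitrary $U\subset X$, and let $D_i$ be the divisorial components of $X\setminus U$. Put
$$\mathcal P=\Big\{(\mathcal L,Z)\in\operatorname{Pic}(A)\times\bigoplus_i\mathbb ZD_i\ :\ a^*\mathcal L\cong\mathcal O_X(Z)\Big\},$$
$$G^{\rm alg}=\{(B,\mathcal L,Z)\in(H\otimes H)\times\mathcal P\ :\ B-B^t=c_1(\mathcal L)\}.$$
The group $\mathcal P$ is free of finite rank (§2). We give it Hodge type $(1,1)$, so that $G^{\rm alg}$ is a Hodge substructure of $(H\otimes H)\oplus\mathcal P$. Let $\chi_{\mathcal L}:\Lambda\to U(1)$ be the Appell–Humbert semicharacter of $\mathcal L$. Consider the condition
$$a^*:H^{2,0}(A)\to H^{2,0}(X)\ \text{ is injective.}\tag{$*$}$$
It holds whenever $\pi_1(X)$ is abelian, because $H^2(\pi_1(X),\mathbb Q)$ injects into $H^2(X,\mathbb Q)$. In particular it holds for every $C^{(n)}$ with $n\ge2$.

**Theorem C.** *For every $U$ there is a natural embedding of Hodge structures $G^{\rm alg}\hookrightarrow G$, and*
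$$\exp\big(2\pi i\,m(B,\mathcal L,Z)(\lambda)\big)=(-1)^{B(\lambda,\lambda)}\chi_{\mathcal L}(\lambda)\qquad(\lambda\in\Lambda).\tag{2}$$
*If $(*)$ holds, then $G^{\rm alg}=G$ over $\mathbb Z$.*

Choose bases $x_1,\dots,x_{2g}$ of $H$, $\omega_1,\dots,\omega_g$ of $H^{1,0}$, and $(\mathcal L_j,Z_j)_{1\le j\le r}$ of $\mathcal P$. Choose $B_j\in H\otimes H$ with $B_j-B_j^t=c_1(\mathcal L_j)$, and lifts $\ell_j\in H_{\mathbb R}$ of $m(B_j,\mathcal L_j,Z_j)$. Let $\mathfrak g$ be the Malcev Lie algebra of $\Gamma$.

**Theorem D.** *Assume $(*)$ and $W_{-3}\mathfrak g=0$. Then $R$ is the ring of integer-valued polynomials in independent variables $x_1,\dots,x_{2g},z_1,\dots,z_r$, where*
$$z_j(\gamma\delta)=z_j(\gamma)+z_j(\delta)+B_j(\bar\gamma,\bar\delta).$$
*The filtrations $W$ and $F$ come from the bigrading of the algebra $R_{\mathbb C}=\mathbb C[\omega_i,\bar\omega_i,t_j]$ in which the generators have types $(1,0)$, $(0,1)$ and $(1,1)$. Here*
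$$t_j(\gamma)=z_j(\gamma)-\tfrac12B_j(\bar\gamma,\bar\gamma)+\ell_j(\bar\gamma).$$
*The hypotheses hold in each of the following cases:*

- *(i) $(*)$ holds, $r=1$, and the alternating form $c_1(\mathcal L_1)$ has rank at least $4$.*
- *(ii) $A$ is simple of dimension at least $2$, the map $a^*$ is injective on $H^2(A,\mathbb Q)$, and the classes $[D_i]\in H^2(X,\mathbb Q)$ are linearly independent.*

For example, if $C$ has genus at least $2$ and simple Jacobian, case (ii) covers the complement in $C^{(n)}$, $n\ge2$, of any divisor with homologically independent components.

The idea of studying two-step quotients of fundamental groups through line bundles on an abelian variety appears in work of Betts [3, 4] and Edixhoven–Lido [8]. In particular, [4] constructs the universal torus torsor of this kind for curves. The Hodge-theoretic theorem of [3] uses real coefficients, over which the extension $\mathbb E$ splits. The case $B=0$ of (2) is Deligne's description of $H^1(U)$. Our proofs use neither [1], nor [6], nor higher reciprocity laws.

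## 2. Preliminaries

**Hain's theory.** We use two facts from [10, §5] and [11].

* **(F1)** The MHS on $R$ depends only on $(U,o)$. The inclusions $R_s\subset R_{s+1}$, the product and the coproduct are morphisms of MHS. On $(J/J^2)^*=H^1(U)$ the structure is Deligne's.
* **(F2)** Suppose $X\setminus U$ is a normal crossing divisor. Consider a closed iterated integral $\sum\int w_1\cdots w_k$ of $C^\infty$ logarithmic $1$-forms. It lies in $F^p$ if each term has at least $p$ factors of type $(1,0)$. It lies in $W_l$ if, in each term, $k$ plus the number of factors with poles is at most $l$.

The quotient $R_s/R_{s-1}$ embeds in $H^1(U)^{\otimes s}$, so it has weights at least $s$. Hence $W_sR\subset R_s$, with equality if $H^1(U,\mathbb Z)=H$.

Let $\mu_i\in\Gamma$ be a positively oriented meridian of $D_i$. We have the Gysin sequence
$$0\to H\to H^1(U,\mathbb Z)\to\bigoplus_i\mathbb ZD_i\to H^2(X,\mathbb Z)\to H^2(U,\mathbb Z),\tag{3}$$
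in which $z\in H^1(U,\mathbb Z)$ maps to $\sum z(\mu_i)D_i$. The subgroup $H$ is the weight $1$ part of $H^1(U,\mathbb Z)$.

**The extension class.** The Hodge structure $N=\operatorname{Hom}(G,H)$ has weight $-1$, so $N_{\mathbb C}=N_{\mathbb R}\oplus F^0N_{\mathbb C}$. Hence there is a unique section $\sigma:G_{\mathbb R}\to\mathbb E_{\mathbb R}$ whose complexification preserves $F$. The same holds over any Hodge substructure of $G$. Carlson's extension class, with the sign used in [1], is
$$m(\xi)=\sigma(\xi)-\tilde\xi\ \bmod H,$$
where $\tilde\xi\in\mathbb E$ is any integral lift of $\xi\in G$.

**Line bundles on $A$** ([5, Ch. 2]). A line bundle $\mathcal L$ corresponds to a unique pair $(Q,\chi)$. Here $Q$ is a Hermitian form on $V$, linear in the first variable, such that $c=-\operatorname{Im}Q$ is integral on $\Lambda$. The map $\chi:\Lambda\to U(1)$ satisfies
$$\chi(\lambda+\mu)=(-1)^{c(\lambda,\mu)}\chi(\lambda)\chi(\mu).$$
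Sections of $\mathcal L$ are functions on $V$ satisfying
$$f(v+\lambda)=\chi(\lambda)\,e^{\pi Q(v,\lambda)+\pi Q(\lambda,\lambda)/2}f(v).\tag{4}$$
The formula $\|f\|^2=|f|^2e^{-\pi Q(v,v)}$ defines a metric whose Chern form is $\frac i2\partial\bar\partial Q(v,v)=c$. Thus $c=c_1(\mathcal L)$. We identify $2$-forms with alternating forms so that the cup product of $B\in H\otimes H$ is $B-B^t$.

Taking $Q=0$ and $\chi=e^{2\pi i\ell}$ identifies $H_{\mathbb R}/H$ with $\operatorname{Pic}^0(A)=\operatorname{Pic}^0(X)$. Since $a^*$ is bijective on $\operatorname{Pic}^0$, taking Chern classes gives
$$\mathcal P\cong\{(c,Z)\ :\ c\in\operatorname{NS}(A),\ a^*c=[Z]\text{ in }H^2(X,\mathbb Z)\}.\tag{5}$$
In particular $\mathcal P$ is free of finite rank.

**Reduction to normal crossings.** Replace $X$ by a log resolution that is an isomorphism over $U$. This changes neither $A$ nor $(*)$. It does not change $\mathcal P$ either, since the divisor of a rational section of $a^*\mathcal L$ is simply pulled back. The hypotheses of Theorem D(ii) also persist: pullback on $H^2$ is injective, and by (3) linear independence of the $[D_i]$ means $H^1(U,\mathbb Z)=H$. So in §§3–4 we assume that $X\setminus U$ is a simple normal crossing divisor.

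## 3. Proof of Theorem C

The key point is that a semicharacter has a canonical logarithm on $\Gamma$, and that this logarithm has type $(1,1)$.

**Proposition 1.** *Let $\xi=(\mathcal L,Z)\in\mathcal P$ and $c=c_1(\mathcal L)$. There is a function $t_\xi:\Gamma\to\mathbb R$, additive in $\xi$, such that:*

- *(a) $e^{2\pi i\,t_\xi(\gamma)}=\chi_{\mathcal L}(\bar\gamma)$;*
- *(b) $t_\xi(\mu_i)$ is the coefficient of $D_i$ in $Z$;*
- *(c) $t_\xi(\gamma\delta)=t_\xi(\gamma)+t_\xi(\delta)+\frac12c(\bar\gamma,\bar\delta)$;*
- *(d) $t_\xi\in W_2R_{\mathbb R}\cap F^1R_{\mathbb C}$.*

*Proof.* Let $\mathsf s$ be a rational section of $a^*\mathcal L$ with divisor $Z$. Let $(\tilde U,\tilde o)$ be the universal cover, and lift $a$ to $v:\tilde U\to V$ with $v(\tilde o)=0$. On $\tilde U$, the section $\mathsf s$ becomes a nowhere vanishing holomorphic function $f$, transforming by the factor in (4). Normalize $\mathsf s$ by $f(\tilde o)=1$, and take the logarithm with $\log f(\tilde o)=0$. Set
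$$T=\frac1{2\pi i}\Big(\log f-\frac\pi2Q(v,v)\Big),\qquad t_\xi(\gamma)=T(\gamma\tilde o).$$
This is additive in $\xi$.

By (4), $f(\gamma\tilde o)=\chi_{\mathcal L}(\bar\gamma)e^{\pi Q(\bar\gamma,\bar\gamma)/2}$. This proves (a), and shows that $t_\xi$ is real. Along $\mu_i$, the function $v$ returns to $0$ and $\log f$ increases by $2\pi i\operatorname{ord}_{D_i}\mathsf s$. This proves (b).

Now put
$$\eta=\frac1{2\pi i}\,\partial\log\|\mathsf s\|^2=\frac1{2\pi i}\Big(\frac{df}f-\pi Q(dv,v)\Big).$$
It is a $C^\infty$ logarithmic form of type $(1,0)$ on $X$. We have
$$dT-\eta=\frac1{4i}\big(Q(dv,v)-Q(v,dv)\big)=\frac12\,c(v,dv).$$
As $c$ has type $(1,1)$, we can write $c=\sum_k w_k\otimes w_k'$, where in each term one factor lies in $H^{1,0}$ and the other in $H^{0,1}$. Regard these factors as invariant forms on $A$, pulled back to $X$. Integrating $dT$ gives
$$t_\xi(\gamma)=\frac12\sum_k\int_\gamma w_kw_k'+\int_\gamma\eta .$$
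This iterated integral is closed, since $d(dT)=0$ says that $\frac12\sum w_k\wedge w'_k+d\eta=0$. So (F2) gives (d). The composition rule
$$\int_{\gamma\delta}ww'=\int_\gamma ww'+\int_\delta ww'+\int_\gamma w\int_\delta w'$$
gives (c). ∎

*Proof of Theorem C.* For $(B,\xi)\in G^{\rm alg}$, with $\xi=(\mathcal L,Z)$, define $\sigma(B,\xi)\in\mathbb E_{\mathbb R}$ by
$$\sigma(B,\xi)(\gamma)=t_\xi(\gamma)+\tfrac12B(\bar\gamma,\bar\gamma).$$
The right side of (2) is a character of $\Lambda$, because $B+B^t\equiv c_1(\mathcal L)\pmod 2$. Write it as $e^{2\pi i\ell}$ with $\ell\in H_{\mathbb R}$. By Proposition 1(a), the function
$$z=\sigma(B,\xi)-\ell\tag{6}$$
is integer-valued, so $z\in\mathbb E$. By (b) and (c),
$$z(\gamma\delta)-z(\gamma)-z(\delta)=B(\bar\gamma,\bar\delta),\qquad \sum_i z(\mu_i)D_i=Z.\tag{7}$$
Thus $(B,\xi)\mapsto z\bmod H$ is a homomorphism $G^{\rm alg}\to G$. It is injective by (5) and (7).

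The map $\xi\mapsto t_\xi$ preserves $F$ by (d). The map $B\mapsto B(\bar\gamma,\bar\gamma)$ is the product $H\otimes H\to R$, so it preserves $F$ by (F1). Hence $G^{\rm alg}\to G$ is a morphism of Hodge structures, and $\sigma$ is the real $F$-preserving section over $G^{\rm alg}$. By (6), $m(B,\xi)=\ell\bmod H$. This is (2).

Now assume $(*)$, and let $z\in\mathbb E$. The function $z(\gamma\delta)-z(\gamma)-z(\delta)$ is integer-valued. By (F1) it lies in
$$W_2\big(H^1(U,\mathbb Q)^{\otimes2}\big)=H_{\mathbb Q}\otimes H_{\mathbb Q}.$$
Since $\Gamma\to\Lambda$ is onto, it equals $B(\bar\gamma,\bar\delta)$ for some $B\in H\otimes H$.

This $2$-cocycle on $\Gamma$ represents the cup product of $B$, and it is the coboundary of $-z$. So $a^*(B-B^t)$ vanishes in $H^2(U,\mathbb Z)$. By (3), $a^*(B-B^t)=[Z]$ for some boundary divisor $Z$. By $(*)$, the class $B-B^t$ has type $(1,1)$. So (5) gives an element $(B,\mathcal L,Z)\in G^{\rm alg}$.

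After subtracting the corresponding function (6), we may assume that $z\in H^1(U,\mathbb Z)$. By (3), the divisor $Z'=\sum z(\mu_i)D_i$ is then homologous to zero, so it gives an element $(0,\mathcal L',Z')\in G^{\rm alg}$. Subtracting the corresponding function leaves a class that vanishes on all meridians. Such a class lies in $H$. Hence $G^{\rm alg}=G$. ∎

## 4. Proof of Theorem D

Put $\xi_j=(\mathcal L_j,Z_j)$ and $t_j=t_{\xi_j}$. Let $z_j$ be the function (6) attached to $B_j$, $\xi_j$ and $\ell_j$.

By Theorem C there is a surjection $\mathbb E\to G\to\mathcal P$ sending $z_j$ to $\xi_j$. The kernel of $G\to\mathcal P$ is $\operatorname{Sym}^2H$. By (7), for $x,y\in H$ the product $xy$ has class $x\otimes y+y\otimes x$ in this kernel. Therefore $\mathbb E_{\mathbb Q}$ is spanned by the $x_i$, the $x_ix_k$ and the $z_j$, and the functions of the first two kinds map to zero in $\mathcal P_{\mathbb Q}$.

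**Step 1: the map $(x,z):\Gamma\to\mathbb Z^{2g}\times\mathbb Z^r$ is onto.**

Let $\Gamma_0=\ker(\Gamma\to\Lambda)$. By (7), $z_j(\gamma\delta)=z_j(\gamma)+z_j(\delta)$ whenever $\delta\in\Gamma_0$. It thus suffices to show that the homomorphism $(z_j):\Gamma_0\to\mathbb Z^r$ is onto.

Suppose it is not. Then there are a prime $p$ and integers $n_j$, not all divisible by $p$, such that $z=\sum n_jz_j$ is divisible by $p$ on $\Gamma_0$. So $z\bmod p$ descends to a function on $\Lambda$, whose third differences vanish by (7). By Newton's interpolation formula, this function is the reduction of an integer-valued polynomial $\Phi(x)$ of degree at most $2$ with $\Phi(0)=0$.

Hence $(z-\Phi(x))/p$ lies in $\mathbb E$. Its image in $\mathcal P$ is $\frac1p\sum n_j\xi_j$. This is impossible, because the $\xi_j$ form a basis of $\mathcal P$.

**Step 2: the lattice.**

Let $\mathfrak m\subset R_{\mathbb Q}$ be the ideal of functions vanishing at $1$. It has positive weights. The algebra $R_{\mathbb Q}$ is the coordinate ring of the Malcev completion, and $\mathfrak g$ is dual to $\mathfrak m/\mathfrak m^2$ as an MHS.

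The hypothesis $W_{-3}\mathfrak g=0$ says that $\mathfrak m/\mathfrak m^2$ has weights at most $2$. Morphisms of MHS are strict, so for $l\ge2$,
$$W_l\mathfrak m=\mathbb E_{\mathbb Q}+\sum_{0<k<l}W_k\mathfrak m\cdot W_{l-k}\mathfrak m .$$
By induction on $l$, we get $R_{\mathbb Q}=\mathbb Q[x,z]$. By Step 1, these generators are algebraically independent.

The lattice $R$ consists of the elements of $R_{\mathbb Q}$ that are integer-valued on $\Gamma$. By Step 1 again, these are exactly the integer-valued polynomials on $\mathbb Z^{2g+r}$.

**Step 3: the filtrations.**

By (F1) and Proposition 1(d), the algebra homomorphism
$$\operatorname{Sym}(H_{\mathbb R}\oplus\mathcal P_{\mathbb R})\to R_{\mathbb R},\qquad x\mapsto x,\quad \xi\mapsto t_\xi,$$
is a morphism of direct limits of real MHS. It is bijective by Step 2, because $t_j-z_j$ is a polynomial in $x$. By strictness it is an isomorphism of MHS. This gives the stated bigrading.

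**Step 4: cases (i) and (ii).**

In both cases $(*)$ holds. Let $\mathfrak n=\bigoplus_k\mathfrak n_{-k}$ be the graded Lie algebra $\operatorname{Gr}^W\mathfrak g$. Its abelianization is $\operatorname{Gr}^WH_1(U,\mathbb Q)$, so it is generated by $\mathfrak n_{-1}$ and $\mathfrak n_{-2}$. The description of $\mathbb E_{\mathbb Q}$ above gives
$$\mathfrak n_{-1}=\Lambda_{\mathbb Q},\qquad\mathfrak n_{-2}=\operatorname{Hom}(\mathcal P,\mathbb Q).$$
For $\gamma\in\Gamma_0$, the class of $\log\gamma$ in $\mathfrak n_{-2}$ is the functional $\xi\mapsto t_\xi(\gamma)$. Applying Proposition 1(c) to a commutator gives
$$[\lambda,\mu](\mathcal L,Z)=c_1(\mathcal L)(\lambda,\mu)\qquad(\lambda,\mu\in\mathfrak n_{-1}).$$
In both cases $c_1$ is injective on $\mathcal P$, so $\mathfrak n_{-2}=[\mathfrak n_{-1},\mathfrak n_{-1}]$. It therefore suffices to prove that $[\mathfrak n_{-1},\mathfrak n_{-2}]=0$.

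*Case (i).* Let $c=c_1(\mathcal L_1)$ and $\lambda\in\Lambda_{\mathbb Q}$. Since $c$ has rank at least $4$, there are $\mu,\nu$ that are $c$-orthogonal to $\lambda$ and satisfy $c(\mu,\nu)\ne0$. Then $[\mu,\nu]$ spans $\mathfrak n_{-2}$. The Jacobi identity gives $[\lambda,[\mu,\nu]]=0$.

*Case (ii).* Suppose $a(D_i)$ is not a point, and let $D_i^\circ=D_i\setminus\bigcup_{j\ne i}D_j$. As $A$ is simple, $\operatorname{Alb}(D_i)\to A$ is onto. Hence so is $H_1(D_i^\circ,\mathbb Q)\to\Lambda_{\mathbb Q}$.

The normal circle bundle of $D_i$ is trivial over any loop in $D_i^\circ$. So such a loop can be pushed into $U$ to a loop that commutes with $\mu_i$. Therefore the class of $\mu_i$ in $\mathfrak n_{-2}$ commutes with all of $\mathfrak n_{-1}$.

It remains to show that these classes span $\mathfrak n_{-2}$. If they do not, Proposition 1(b) gives a nonzero $(\mathcal L,Z)\in\mathcal P$ such that $a$ contracts every component of $Z$ to a point.

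Since $0\ne H^{2,0}(A)\hookrightarrow H^{2,0}(X)$, we have $\dim X\ge2$. Let $S\subset X$ be a general complete intersection surface, with $S=X$ if $\dim X=2$. By the Lefschetz theorem, $H^2(X,\mathbb Q)$ injects into $H^2(S,\mathbb Q)$. In particular $a|_S$ pulls back some holomorphic $2$-form nontrivially, so it is generically finite. The pullback $\alpha$ to $S$ of an ample class on $A$ therefore has $\alpha^2>0$. On $S$ we have
$$Z\cdot\alpha=0,\qquad Z^2=Z\cdot a^*c_1(\mathcal L)=0.$$
By the Hodge index theorem, $[Z]=0$ in $H^2(S,\mathbb Q)$, and hence in $H^2(X,\mathbb Q)$. The hypotheses now give $Z=0$ and $c_1(\mathcal L)=0$. By (5), this contradicts $(\mathcal L,Z)\ne0$. ∎

## 5. Proof of Theorem A

Let $X=C^{(n)}$, allowing $n\ge1$ for the moment. Then $A=\operatorname{Pic}^0(C)$ and $a(D)=D-o$. We identify $\operatorname{Pic}^0(A)$ with $\operatorname{Pic}^0(C)$ by restriction to an Abel–Jacobi curve.

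For $M\in\operatorname{Pic}^{g-1}(C)$ put
$$\Theta_M=\{\zeta\in A:h^0(M-\zeta)>0\},\qquad\mathcal L_M=\mathcal O(\Theta_M),\qquad\chi_M=\chi_{\mathcal L_M}.$$
The Chern class of $\mathcal L_M$ is the principal polarization $\theta=u-u^t$.

For a line bundle $E$ on $C$, let $E^{[n]}$ be the rank $n$ bundle on $X$ whose fibre at $D$ is $H^0(D,E|_D)$.

**Lemma 2.** *We have*
$$\det E(b)^{[n]}\cong\det E^{[n]}\otimes\mathcal O(X_b),\qquad a^*\mathcal L_M\cong\det\,(M+o)^{[n]}.$$

*Proof.* Let $\mathcal D\subset C\times X$ be the universal divisor. Write $\delta(\mathcal F)=\det R\,\mathrm{pr}_{X*}\mathcal F$. This is multiplicative in short exact sequences, and it is trivial on bundles pulled back from $C$. The sequence
$$0\to E(-\mathcal D)\to E\to E|_{\mathcal D}\to0$$
gives $\det E^{[n]}\cong\delta(E(-\mathcal D))^{-1}$. The quotient $E(b)(-\mathcal D)/E(-\mathcal D)$ is $\mathcal O(-X_b)$ on $\{b\}\times X$. This proves the first formula.

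The divisor $W_{g-1}\subset\operatorname{Pic}^{g-1}(C)$ of effective classes is the determinantal divisor of the cohomology complex of a Poincaré bundle [2, IV.3]. So for any family $\mathcal F$ of line bundles of degree $g-1$, the bundle $\delta(\mathcal F)^{-1}$ is the pullback of $\mathcal O(W_{g-1})$ under the classifying map. For $\mathcal F=(M+o)(-\mathcal D)$, that map is $D\mapsto M-a(D)$. This proves the second formula. ∎

The case $n=1$ of the lemma shows that the character $\chi_M/\chi_{M_1}$ corresponds to $M-M_1\in\operatorname{Pic}^0(C)$. Hence $M\mapsto\chi_M$ is a bijection onto the set of semicharacters for $\theta$. By Riemann–Roch and Serre duality,
$$(-1)^*\mathcal L_M=\mathcal L_{K_C-M},\qquad\text{that is,}\qquad\chi_{K_C-M}=\chi_M^{-1}.\tag{8}$$

Define $\kappa\in\operatorname{Pic}^{g-1}(C)$ by
$$\chi_\kappa(\lambda)=(-1)^{u(\lambda,\lambda)}.$$
By (8), $2\kappa=K_C$. This semicharacter is that of Riemann's theta function for the chosen basis, so $\kappa$ is Riemann's classical theta characteristic. Formula (2) now reads
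$$m(u,\mathcal L_M,Z)=M-\kappa\qquad\text{whenever }(\mathcal L_M,Z)\in\mathcal P.\tag{9}$$

*Proof of Theorem A.* Write $\mathfrak d=\mathbb P(W)$, where $W\subset H^0(E_0)$ has dimension $n$. The determinant of the evaluation map $W\otimes\mathcal O_X\to E_0^{[n]}$ is a nonzero section of $\det E_0^{[n]}$. Its zero divisor $\Sigma'$ has support $\Sigma$, so $\Sigma'$ is a positive multiple of $\Sigma$. Put $e=g+n-1-d$. Since $M+o=E_0+eb$, Lemma 2 gives
$$\xi=(\mathcal L_M,\ \Sigma'+eX_b)\in\mathcal P.$$

For $n\ge2$ we have $H^2(C^{(n)},\mathbb Q)=H^2(A,\mathbb Q)\oplus\mathbb Q[X_b]$, with $a^*$ injective [13]. So $(*)$ holds. The classes $[\Sigma']=\theta-e[X_b]$ and $[X_b]$ are linearly independent, so $H^1(U,\mathbb Z)=H$ by (3).

The same decomposition shows that every pair in (5) is a rational multiple of $(\theta,\Sigma'+eX_b)$. Since $\theta$ is primitive, $\mathcal P=\mathbb Z\xi$. By Theorem C,
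$$G=\{B\in H\otimes H:B-B^t\in\mathbb Z\theta\}=\operatorname{Sym}^2H\oplus\mathbb Zu .$$
Formula (9) gives $m(u)$. For $B=x\otimes x$, the right side of (2) is $(-1)^{x(\lambda)^2}=e^{\pi i\,x(\lambda)}$, so $m(x\otimes x)=x/2$. This proves part 1.

Since $\theta$ has rank $2g\ge4$, case (i) of Theorem D applies, with $B_1=u$. It gives the function $z$ and the Hodge filtration. It also shows that $R_s=W_sR$ consists of the integer-valued polynomials of weighted degree at most $s$, where $\deg x_i=1$ and $\deg z=2$. By Newton's formula, the stated products of binomial coefficients form a basis of this lattice. ∎

**Remark.** Formula (9) also applies to a curve with any positive number of punctures and base point $p$. For each divisor $E$ of degree $g$ supported on the punctures, it gives
$$m(u,\mathcal L_{E-p},E)=E-p-\kappa .$$
For $E=gb$, twice this class is Kaenders' class $2gb-2p-K_C$.

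## 6. Proof of Theorem B

### The classification

A Hodge equivalence induces an isomorphism of Hodge structures $\phi:\Lambda\to\Lambda_1$, and hence an isomorphism $A\to A_1$. It respects products, so by (7) the induced map $G_1\to G$ is $B\mapsto\phi^*B$. Thus $\phi^*\theta_1=\pm\theta$. The sign is $+$, because both classes are ample.

The extension classes correspond under $\phi$. Apply (2) to $u_1$ and to $\phi^*u_1$. The sign factors agree, so $\chi_{M_1}\circ\phi=\chi_M$. In other words, $\phi^*\mathcal L_{M_1}\cong\mathcal L_M$.

By Torelli's theorem [14, Thm. 12.1], every isomorphism of canonically polarized Jacobians has the form $\pm f_*$ for an isomorphism $f:C\to C_1$. By (8) and the injectivity of $M\mapsto\mathcal L_M$, we get $f^*M_1\in\{M,K_C-M\}$.

Conversely, given such an $f$, one of the maps $\phi=\pm f_*$ satisfies $\phi^*\mathcal L_{M_1}\cong\mathcal L_M$. Choose the data $x_i$, $B_1$, $\ell_1$ of Theorem D on the two sides so that they correspond under $\phi$. That theorem then identifies the two Hopf algebras $R$, together with their lattices and filtrations.

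### Isomorphisms of Collino surfaces

From now on the curves are hyperelliptic. Since $\iota^*M=K_C-M$, Hodge equivalence means $(C,M)\cong(C_1,M_1)$.

The Abel map $C^{(2)}\to W_2\subset\operatorname{Pic}^2(C)$ contracts $|h|$ to the point $h\in b+C$, and is an isomorphism elsewhere. So it identifies $V_b$ with $W_2\setminus(b+C)$.

**Proof of 1.** If $g=2$, then $W_2=\operatorname{Pic}^2(C)$. Moreover $\Theta_M=M-C=b+C-o$, because $h-C=C$. Thus $(V_b,o)\cong(A\setminus\Theta_M,0)$, which depends only on $(C,M)$. ∎

**Lemma 3.** *For $g\ge3$, two pointed Collino surfaces are isomorphic if and only if the triples $(C,b,o)$ are isomorphic.*

*Proof.* One direction is clear. An isomorphism of the surfaces is a birational map of the symmetric squares. It therefore extends to an affine isomorphism $\phi:\operatorname{Pic}^2(C)\to\operatorname{Pic}^2(C_1)$ of Albanese torsors. This takes $W_2(C)$ to $W_2(C_1)$, and takes $b+C$ to $b_1+C_1$.

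Write $\phi(b+y)=b_1+f(y)$, where $f:C\to C_1$ is an isomorphism. Since $\phi$ is affine,
$$\phi(y+y')=f(y)+f(y')+b_1-f(b).$$
So translation by $b_1-f(b)$ preserves $W_2(C_1)$. It therefore preserves $W_{g-1}=W_2+W_{g-3}$. As the polarization is principal, this translation is trivial. Hence $f(b)=b_1$ and $f(o)=o_1$. ∎

Now fix $C$ of genus $g\ge3$, and define
$$\mathcal T=\{(b,D):b\in C,\ D\in V_b\},\qquad M(b,D)=h+(g-1)b-D .$$
Up to isomorphism, the surfaces Hodge equivalent to $(V_b,D)$ are given by the fibre of $M:\mathcal T\to\operatorname{Pic}^{g-1}(C)$ through $(b,D)$. By Lemma 3, two points of $\mathcal T$ give isomorphic pointed surfaces exactly when they lie in the same $\operatorname{Aut}(C)$-orbit.

**Proof of 2.** Let $g=3$. Then $M(b,D)=2b+\iota D-h$. The sum map $C^3\to\operatorname{Pic}^3(C)$ has degree $6$. In the pullback of the top cohomology class, each factor $C$ receives exactly two classes of degree one. So doubling the first summand multiplies the degree by $2^2$, and $(b,y,y')\mapsto2b+y+y'$ has degree $24$.

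Hence $M$ has degree $12$ on $C\times C^{(2)}$. A general value has $12$ preimages, all in $\mathcal T$. It is fixed by no nontrivial automorphism of $C$, so these preimages lie in distinct orbits. ∎

**Proof of 3.** We use the following standard fact [2, Ch. I]. On a hyperelliptic curve, every nonempty complete linear system of degree at most $g$ consists of some $|kh|$, $k\ge0$, plus base points.

Let $g\ge4$ and $b\ne\iota b$. Suppose $(b_1,D_1)\ne(b,D)$ are points of $\mathcal T$ with the same value of $M$. If $b_1=b$, then $D\sim D_1$, which forces $D=D_1$. So $b_1\ne b$. The divisor
$$\Delta=(g-1)(b-b_1)+D_1-D\tag{10}$$
is principal. Its coefficient at $b$ is at least $g-1\ge3$, since $b\notin D$. Its coefficient at $\iota b$ is at most $2$. So $\Delta$ is not $\iota$-invariant.

By the fact above, a function with divisor $\Delta$ has degree at least $g+1$. Hence there is no cancellation in (10). In particular, $D$ and $D_1$ are disjoint.

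It follows that $D+\iota D_1$ contains no member of $|h|$. Its degree is $4\le g$, so it is the only effective divisor in its class, which is $(g-1)(b-b_1)+2h$. For fixed $b$, each $b_1$ therefore allows only finitely many $D$. As $b_1$ varies in $C$, these $D$ form a constructible set of dimension at most $1$. ∎

**Proof of 4.** Let $\mathcal S_k$ be the space of binary forms of degree $k$. Write $C$ as $Y^2=\mathsf F$ with $\mathsf F\in\mathcal S_{2g+2}$. Then $H^0((g+1)h)=\mathcal S_{g+1}\oplus\mathbb CY$.

Suppose $g\ge7$, and that some $(V_b,D)$ with $b\ne\iota b$ is not determined. Add $(g-1)(b_1+\iota b_1)+D+\iota D$ to the divisor (10). We find that
$$(g-1)(b+\iota b_1)+D_1+\iota D\tag{11}$$
is a member of $|(g+1)h|$ that is not $\iota$-invariant. So it is the zero divisor of $Y-\mathsf P$ for some $\mathsf P\in\mathcal S_{g+1}$. Taking the norm gives
$$\mathsf F=\mathsf P^2+\mathsf S^{g-1}\mathsf T,\qquad\mathsf S\in\mathcal S_2,\quad\mathsf T\in\mathcal S_4.\tag{12}$$
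A rescaling of $\mathsf S$ can be absorbed in $\mathsf T$. So the forms (12) make up a set of dimension at most $(g+2)+2+5=g+9$. For $g\ge7$ this is less than $\dim\mathcal S_{2g+2}=2g+3$. Hence a general $\mathsf F$ is not of the form (12), which proves the first assertion.

Now let $3\le g\le6$. Two coprime binary forms of degrees $i$ and $j$ generate all forms of degree at least $i+j-1$. At a pairwise coprime triple $(\mathsf P,\mathsf S,\mathsf T)$, the differential of the map (12) therefore has image
$$\mathsf P\,\mathcal S_{g+1}+\mathsf S^{g-2}(\mathsf T\mathcal S_2+\mathsf S\,\mathcal S_4)=\mathsf P\,\mathcal S_{g+1}+\mathsf S^{g-2}\mathcal S_6=\mathcal S_{2g+2}.$$
The last equality uses $3g-4\le2g+2$. So the map is dominant, and a general $\mathsf F$ has the form (12) with $\mathsf{PST}$ squarefree.

The zero divisor of $Y-\mathsf P$ then has the form (11). It is supported on six non-Weierstrass points with distinct images in $\mathbb P^1$. This gives two points $(b,D)$ and $(b_1,D_1)$ of $\mathcal T$ with the same value of $M$, and with $b_1\notin\{b,\iota b\}$. A general $C$ has $\operatorname{Aut}(C)=\{1,\iota\}$, so the two pointed surfaces are not isomorphic. ∎

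**Proof of 5.** Let $b_1\ne b$ be another Weierstrass point, so that $2b\sim2b_1$.

- If $g$ is odd, then $M(b,D)=M(b_1,D)$ for every $D$.
- If $g$ is even, then $M(b,b_1+y)=M(b_1,b+y)$ for every $y\in C$.

Take $D$, respectively $y$, general. Both pairs then lie in $\mathcal T$. An automorphism carrying the first pair to the second must fix $D$, respectively $y$, so it is the identity. This is impossible, since $b\ne b_1$. ∎

**Remark.** The full class $m$ carries strictly more information than its restriction (1). In genus $2$ the map $M$ is dominant. So a general value of $m(v_0)=2M-K_C$ is shared by $16$ pairwise non-isomorphic pointed Collino surfaces on the same curve, and $m(u)$ distinguishes them.

## References

1. D. Arimatsu, *The mixed Hodge structure on the fundamental groups of the Collino surfaces*, arXiv:2604.14742.
2. E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.
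3. L. A. Betts, *The motivic anabelian geometry of local heights on abelian varieties*, arXiv:1706.04850.
4. L. A. Betts, *On a non-abelian analogue of a conjecture of Michael Stoll*, arXiv:2508.19947.
5. C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.
6. A. Collino, *The fundamental group of the open symmetric product of a hyperelliptic curve*, Geom. Dedicata (2015), doi:10.1007/s10711-014-9998-7.
7. H. Darmon, V. Rotger, I. Sols, *Iterated integrals, diagonal cycles and rational points on elliptic curves*, Publ. Math. Besançon (2012).
8. B. Edixhoven, G. Lido, *Geometric quadratic Chabauty*, J. Inst. Math. Jussieu 22 (2023).
9. P. Eskandari, *Algebraic cycles, fundamental group of a punctured curve, and applications in arithmetic*, arXiv:1511.08966.
10. R. Hain, *The geometry of the mixed Hodge structure on the fundamental group*, Proc. Sympos. Pure Math. 46, Part 2 (1987), 247–282.
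11. R. Hain, *The de Rham homotopy theory of complex algebraic varieties I*, K-Theory 1 (1987), 271–324.
12. R. Kaenders, *The mixed Hodge structure on the fundamental group of a punctured Riemann surface*, Proc. Amer. Math. Soc. 129 (2001), 1271–1281.
13. I. G. Macdonald, *Symmetric products of an algebraic curve*, Topology 1 (1962), 319–343.
14. J. S. Milne, *Jacobian varieties*, in *Arithmetic Geometry*, Springer, 1986, 167–212.
15. M. Pulte, *The fundamental group of a Riemann surface: mixed Hodge structures and algebraic cycles*, Duke Math. J. 57 (1988), 721–760.
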